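\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
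\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MAlg}{MAlg}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dfc}{def}

\begin{document}

\title{Polish full groups and their point realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carderi and Le Ma\^itre showed that every Borel action of a Polish group on a standard probability space gives rise to a Polish full group, its orbit full group.
We determine which Polish full groups, in the abstract sense of Dye, arise in this way.
Not all of them do: the homoclinic group of a measure-preserving action is always a Polish full group, and it is an orbit full group only when it is trivial.
For the Bernoulli shift, it is an ergodic Polish full group which is contained in no proper orbit full group.

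We then prove that a Polish full group is an orbit full group if and only if it obeys a Fubini-type condition on finite tuples of its elements, and that the action may in this case be taken to be continuous and measure-preserving on the Cantor space.
It follows that every orbit full group comes from a measure-preserving action which is suitable in the sense of Becker, and that orbit full groups are stable under countable intersections and under passing to closed full subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper lies between orbit equivalence in ergodic theory and the descriptive set theory of Polish groups.
Let $(X,\mu)$ be a standard atomless probability space, and let $\Aut(X,\mu)$ be its group of measure-preserving transformations modulo null sets.
A \defn{full group} is a subgroup $\G \le \Aut(X,\mu)$ which contains every $T \in \Aut(X,\mu)$ that agrees with an element of $\G$ on each piece of some countable partition of $X$.
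Introduced by Dye as algebraic invariants of orbit equivalence, full groups have since become a standard source of large topological groups.
See \cite{Dye59}, \cite{Dye63}, \cite{GP07}, \cite{KT10}, \cite{Kec10}.

A \defn{Polish full group} is a full group with a Polish group topology refining the weak topology.
There is at most one such topology, and on an ergodic full group every Polish group topology is of this kind \cite[Theorem~4.7]{CLM16}.
The classical examples are $\Aut(X,\mu)$ itself and the full groups of countable equivalence relations.
Carderi and Le Ma\^itre \cite{CLM16} found a common generalization: for every Borel action of a Polish group $G$ on $X$, not necessarily preserving $\mu$, the \defn{orbit full group}
\[
[R_G] := \{T \in \Aut(X,\mu) \mid Tx \in G \cdot x \text{ for a.e.\ } x\}
\]
is a Polish full group.
The theory was developed further in \cite{CLM18}, and extended to infinite measures in \cite{Hoa25}.

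The problem of determining which full groups carry a Polish group topology was left open in \cite[\S1]{CLM16}.
The Polish full groups constructed there are all orbit full groups, and we have not found any other kind in the literature.
Thus the basic question is whether their theorem has a converse:

\begin{question}
\label{qu:main}
Is every Polish full group an orbit full group?
If not, which ones are?
\end{question}

We answer both parts.

\subsection{Homoclinic groups}
\label{sec:intro-homoclinic}

The answer to the first part is negative, and counterexamples are provided by a familiar construction from ergodic theory, due to Gordin \cite{Gor93}.

\begin{definition}
\label{def:homoclinic}
The \defn{homoclinic group} of a measure-preserving action of a countably infinite group $\Lambda$ on $(X,\mu)$ is
\[
\HH_\Lambda := \{S \in \Aut(X,\mu) \mid \lambda S \lambda^{-1} \to 1 \text{ weakly as $\lambda$ leaves the finite subsets of } \Lambda\}.
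\]
(Thus for $\Lambda = \Z$ we require convergence in both directions.)
\end{definition}

Homoclinic groups, and their connections with full groups, have been studied by Ryzhikov \cite{Ryz16}, \cite{Ryz19}.
They are ergodic for Bernoulli actions, as well as for mixing Gaussian actions and Poisson suspensions; see \cite{Ryz16}.

\begin{theorem}[Proposition~\ref{thm:homoclinic-polish} and Theorem~\ref{thm:homoclinic}]
\label{intro:thm:homoclinic}
Every homoclinic group is a Polish full group.
It is an orbit full group if and only if it is trivial.
\end{theorem}

The simplest case is the fair Bernoulli shift of $\Z$.
After enumerating the coordinates by $\N$, its homoclinic group becomes
\[
\B := \{T \in \Aut(2^\N,\mu) \mid \mu\{x \mid (Tx)_n \ne x_n\} \to 0 \text{ as } n \to \infty\},
\]
where $\mu$ is the Haar measure.
Here the failure is as bad as possible:

\begin{theorem}[Theorem~\ref{thm:bernoulli} and Corollary~\ref{thm:bernoulli-iso}]
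\label{intro:thm:bernoulli}
The ergodic Polish full group $\B$ is not the full group of any universally measurable equivalence relation, and is not isomorphic as an abstract group to any ergodic orbit full group.
The only orbit full group containing $\B$ is $\Aut(2^\N,\mu)$.
\end{theorem}

\subsection{The Fubini property}
\label{sec:intro-fubini}

The obstruction behind Theorem~\ref{intro:thm:homoclinic} can be stated without reference to any action.
Let us say that $(T_1,\dotsc,T_k)$ is a \defn{rearrangement} of $(S_1,\dotsc,S_k)$ if for a.e.\ $x$, the tuple of points $(T_1x,\dotsc,T_kx)$ is a permutation of $(S_1x,\dotsc,S_kx)$.
The permutation may depend on $x$.

\begin{definition}
\label{def:fubini}
A Polish full group $\G$ has the \defn{Fubini property} if for every identity neighborhood $U \subseteq \G$ and $\eps > 0$, there is an identity neighborhood $V \subseteq \G$ such that for every $k$ and every rearrangement $(T_1,\dotsc,T_k)$ of a tuple $(S_1,\dotsc,S_k) \in V^k$, at most $\eps k$ of the $T_i$ lie outside $U$.
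\end{definition}

In an orbit full group, the size of an element is the integral of a pointwise displacement.
The Fubini property then follows by exchanging this integral with the sum over $i$, whence the name.

\begin{example}
The topology of $\B$ is given by the norm $\sup_n \mu\{x \mid (Tx)_n \ne x_n\}$.
Let $k = 2^r$, and use the first $r$ digits of $x$ to define a number $m(x) \in \{0,\dotsc,k-1\}$.
For $i, j < k$, let $T_i$ flip digit number $r+i$, and let $S_j$ flip digit number $r + ((j + m(x)) \bmod k)$.
These tuples are rearrangements of each other; but each $S_j$ has norm $1/k$, while each $T_i$ has norm $1$.
\end{example}

Our main result says that there is no other obstruction, and that in its absence one may find an action with the best properties one could ask for.

\begin{theorem}[Theorem~\ref{thm:main}]
\label{intro:thm:main}
For a Polish full group $\G$, the following are equivalent:
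\begin{enumerate}[label=(\roman*)]
\item $\G$ is an orbit full group.
\item $\G$ has the Fubini property.
\item Up to an isomorphism of measure spaces, $\G$ is the orbit full group of a continuous, measure-preserving, suitable action of a Polish group on the Cantor space.
\end{enumerate}
\end{theorem}

\emph{Suitability} (Definition~\ref{def:suitable}) is a condition due to Becker \cite{Bec13}, which says roughly that the pointwise action of small group elements is faithfully reflected in the measure algebra.
It holds for measure-preserving actions of locally compact groups, but may fail for other Polish groups, and it is the hypothesis under which Carderi and Le Ma\^itre prove their density theorem \cite[\S2]{CLM18}.
The implication (i)$\implies$(iii) shows that as far as the full group is concerned, one may always assume both suitability and invariance of the measure.
The criterion (ii) also yields closure properties which are not apparent from the definition:

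\begin{corollary}[Corollary~\ref{thm:closure}]
Closed full subgroups of orbit full groups are orbit full groups.
So are countable intersections of orbit full groups.
\end{corollary}

\subsection{From the topology to the action}
\label{sec:intro-method}

Let us outline the proof of (ii)$\implies$(iii).
A neighborhood in $\G$ cannot see what a transformation does on a set of small measure, whereas a neighborhood in an acting group controls every point.
The task is to pass from the first kind of smallness to the second.

We fix a countable equivalence relation $R$ whose full group is dense in $\G$, and regard an involution in $[R]$ as a function on $R$, the indicator of its graph.
The Fubini property says that averages of large involutions cannot be dominated by averages of small ones.
By the Hahn--Banach theorem, the two kinds are then told apart by a single function on $R$, whose sublevel sets give a pointwise notion of smallness.
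This step is modeled on Kelley's criterion for the existence of measures \cite{Kel59} and on Nikishin's factorization theorem \cite{Nik70}.
We call the resulting subsets of $R$ \emph{entourages}.

Next we show that every entourage contains the square of another, after removing the few points through which too many short paths pass.
This plays the role of Ramsay's lemma on halving neighborhoods of the units in a Polish groupoid \cite{Ram90}.
In place of paracompactness we use a countable partition of the space, as Chen does in the setting of Baire category \cite[\S4.4]{Che25}.

The acting group is now obtained by completing a sufficiently rich countable subgroup of $[R]$, where an element counts as small if \emph{almost all} of its graph lies in a small entourage.
The remaining danger is that the completion has orbits which are too large.
We rule this out by building suitability into the construction, in a manner reminiscent of Arveson's null set theorem \cite{Arv74}, and then applying a measurable marriage theorem.

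\subsection{Other connections and open questions}
\label{sec:intro-misc}

Mackey's point realization theorem \cite{Mac62} for Boolean actions of locally compact groups fails for general Polish groups, by Glasner, Tsirelson and Weiss \cite{GTW05}.
Question~\ref{qu:main} is of a different nature, since the acting group is not given in advance.
For instance, the Boolean action of $\Aut(X,\mu)$ has no point realization, although $\Aut(X,\mu)$ is the orbit full group of the circle acting on itself.

We do not attempt to describe all of the Polish full groups without the Fubini property.
Homoclinic groups satisfy Definition~\ref{def:fubini} for each fixed $k$, and fail it only because $V$ cannot be chosen independently of $k$ (Remark~\ref{rmk:fixed-k}).
We do not settle here whether some Polish full group fails it already for a fixed $k$.
It would also be interesting to have versions of Theorem~\ref{intro:thm:main} for nonsingular full groups, and for the infinite measure setting of \cite{Hoa25}.

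\section{Measure-theoretic preliminaries}
\label{sec:prelim}

Throughout, subsets of $X$ and maps on $X$ are Borel, and are identified modulo null sets unless stated otherwise.
Our references for descriptive set theory are \cite{Kec95}, \cite{BK96}, \cite{Gao09}.

\subsection{Full groups}

\begin{notation}
We write $\MAlg(X,\mu)$ for the measure algebra, a Polish group under symmetric difference.
The \defn{uniform metric} on $\Aut(X,\mu)$ is $d_u(S,T) := \mu\{x \mid Sx \ne Tx\}$, and $\supp T := \{x \mid Tx \ne x\}$.
An \defn{involution} is an $I$ with $I^2 = 1$; the identity is allowed.

If $A$ is $T$-invariant, then $T_A$ acts as $T$ on $A$ and trivially elsewhere.
If $A \cap TA = \emptyset$, then the \defn{swap} $I_{T,A}$ is the involution acting as $T$ on $A$, as $T^{-1}$ on $TA$, and trivially elsewhere.
Both belong to every full group containing $T$.

For an equivalence relation $E$ on $X$, its \defn{full group} $[E]$ consists of the $T \in \Aut(X,\mu)$ with $(x,Tx) \in E$ for a.e.\ $x$.
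\end{notation}

We will use the following standard facts; see \cite[\S1.2]{BK96}, \cite[\S\S2.1--2.3]{Gao09}.
\begin{enumerate}[label=(P\arabic*)]
\item \label{it:pettis}
Borel homomorphisms between Polish groups are continuous.
By the Lusin--Suslin theorem, it follows that a homomorphism from a Polish group into a Polish full group is continuous as soon as it is weakly continuous.
\item \label{it:complete}
Polish groups are complete in their two-sided uniformity.
Every separable metrizable group is a dense subgroup of a Polish group, its \defn{completion}; and a continuous homomorphism from a dense subgroup of a Polish group into a Polish group extends continuously to the whole group.
\end{enumerate}

\begin{lemma}
\label{thm:three}
For every $T \in \Aut(X,\mu)$, there are swaps $I_1, I_2, I_3$ of $T$, supported in $\supp T$, such that $(I_1,I_2,I_3)$ is a rearrangement of $(T,T^{-1},1)$.
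\end{lemma}
\begin{proof}
A Borel graph of degree at most $2$ has a Borel $3$-coloring \cite[4.6]{KST99}.
So we may partition $\supp T$ into $A_1, A_2, A_3$ with $A_j \cap TA_j = \emptyset$; put $I_j := I_{T,A_j}$.
If $x \in A_i$ and $T^{-1}x \in A_j$, then $i \ne j$, $I_ix = Tx$, $I_jx = T^{-1}x$, and the third swap fixes $x$.
\end{proof}

We refer to any such triple as a \defn{swap decomposition} of $T$.

\subsection{Orbit full groups}
\label{sec:orbit}

Let a Polish group $G$ act in a Borel way on $X$, with orbit equivalence relation $R_G$.
For $f \in L^0(X,\mu;G)$, put $\Phi(f)(x) := f(x) \cdot x$.

\begin{theorem}[{Carderi--Le Ma\^itre \cite[\S3.2]{CLM16}; see also \cite[\S1.2]{CLM18}}]
\label{thm:clm}
The set
\[
L_G := \{f \in L^0(X,\mu;G) \mid \Phi(f) \in \Aut(X,\mu)\}
\]
is a Polish group under convergence in measure and the product $(f * g)(x) := f(\Phi(g)x)\,g(x)$.
The map $\Phi : L_G \to [R_G]$ is a surjective homomorphism, and the quotient topology makes $[R_G]$ a Polish full group.
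\end{theorem}

\begin{remark}
\label{rmk:length}
Fix a bounded compatible metric $d_G$ on $G$.
For $(x,y) \in R_G$ and $T \in [R_G]$, put
\[
\rho(x,y) := \inf\{d_G(g,1) \mid g \cdot x = y\}, \qquad
\ell(T) := \int \rho(x,Tx) \,d\mu(x).
\]
The sets $\{\rho < r\}$ are analytic, so the integral makes sense.
By Jankov--von Neumann uniformization \cite[18.1]{Kec95}, $\ell(T)$ is the infimum of $\int d_G(f(x),1)\,d\mu$ over all $f$ with $\Phi(f) = T$.
Since $\Phi$ is continuous and open, the sets $\{\ell < r\}$, $r > 0$, form an identity neighborhood basis in $[R_G]$.
\end{remark}

\begin{definition}[{Becker \cite{Bec13}; see \cite[\S2.1]{CLM18}}]
\label{def:suitable}
A measure-preserving Borel action of $G$ is \defn{suitable} if for all Borel $A, B \subseteq X$ of positive measure, either every identity neighborhood in $G$ contains some $g$ with $\mu(A \cap gB) > 0$, or there are conull subsets $A' \subseteq A$, $B' \subseteq B$ and an identity neighborhood $O$ such that $(O \cdot A') \cap B' = \emptyset$.
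\end{definition}

\subsection{Countable equivalence relations and matchings}
\label{sec:cber}

Let $R$ be the orbit equivalence relation of a countable subgroup of $\Aut(X,\mu)$.
It carries the sigma-finite measure $M(E) := \int \lvert\{y \mid (x,y) \in E\}\rvert \,d\mu(x)$, which is invariant under the flip $(x,y) \mapsto (y,x)$.
Subsets of $R$ are identified modulo $M$-null sets.
For $E \subseteq R$ and $A \subseteq X$, we write $E[A] := \{y \mid \exists x \in A\, ((x,y) \in E)\}$.

A \defn{partial injection} will mean a Borel injection between subsets of $X$ whose graph is contained in $R$; we identify it with its graph.
Every partial injection preserves $\mu$, and extends to an element of $[R]$.
(By Poincar\'e recurrence, almost none of its orbits is infinite in just one direction; close up each finite segment into a cycle.)

The following marriage theorem is proved by the augmenting path method of Elek--Lippner \cite{EL10} and Lyons--Nazarov \cite{LN11}.
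We include the argument since our graphs need not be locally finite.

\begin{lemma}
\label{thm:hall}
Let $E \subseteq R$ and $P, Q \subseteq X$, and suppose that $\mu(E[A] \cap Q) \ge \mu(A)$ for every $A \subseteq P$.
Then for every $\eps > 0$, there is a partial injection $\phi \subseteq E \cap (P \times Q)$ with $\mu(P \setminus \dom\phi) < \eps$.
\end{lemma}
\begin{proof}
Fix $n$ with $1/(n+2) < \eps$.
The partial injections contained in $E \cap (P \times Q)$ form a complete metric space under $M(\phi \mathbin\triangle \psi)$, on which $M(\phi) = \mu(\dom\phi)$ is bounded and continuous.
By Ekeland's variational principle \cite{Eke74}, one of them, $\phi$, satisfies
\begin{equation}
\label{eq:ekeland}
M(\psi) \le M(\phi) + \frac{M(\phi \mathbin\triangle \psi)}{2n+2} \quad \text{for all the others } \psi.
\end{equation}
An \emph{augmenting path} consists of distinct $x_0,\dotsc,x_j \in P$ and distinct $y_0,\dotsc,y_j \in Q$, where $j \le n$, such that $(x_i,y_i) \in E$ for $i \le j$, $\phi(x_{i+1}) = y_i$ for $i < j$, $x_0 \notin \dom\phi$, and $y_j \notin \ran\phi$.

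Almost no point lies on an augmenting path.
Otherwise, there would be $j \le n$, elements $\alpha_i, \beta_i$ of the countable group generating $R$, and a non-null set $C$, such that $x_i := \alpha_i x$ and $y_i := \beta_i x$ form an augmenting path for every $x \in C$.
Shrinking $C$, we may assume that the sets $\alpha_i C$ are pairwise disjoint, as are the sets $\beta_i C$.
Replacing the pairs $(x_{i+1},y_i)$ in $\phi$ by the pairs $(x_i,y_i)$ along all of these paths yields $\psi$ with $M(\psi) = M(\phi) + \mu(C)$ and $M(\phi \mathbin\triangle \psi) = (2j+1)\mu(C)$, contradicting \eqref{eq:ekeland}.

Now put $A_0 := P \setminus \dom\phi$, $B_j := E[A_j] \cap Q$, and $A_{j+1} := A_0 \cup \phi^{-1}(B_j)$.
For $j \le n$, a shortest alternating walk from $A_0$ to a point of $B_j \setminus \ran\phi$ is an augmenting path; so $B_j \subseteq \ran\phi$ modulo null sets.
Hence
$\mu(A_{j+1}) = \mu(A_0) + \mu(B_j) \ge \mu(A_0) + \mu(A_j)$,
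and so $(n+2)\mu(A_0) \le \mu(A_{n+1}) \le 1$.
\end{proof}

\section{Full groups with the Fubini property}
\label{sec:fubini}

\subsection{Rearrangements and involutions}

We begin with the easy direction of the main theorem.

\begin{proposition}
\label{thm:orbit-fubini}
Every orbit full group has the Fubini property.
\end{proposition}
\begin{proof}
Let $\ell$ be as in Remark~\ref{rmk:length}.
If $(T_i)_{i \le k}$ is a rearrangement of $(S_i)_{i \le k}$, then $\sum_i \ell(T_i) = \sum_i \ell(S_i)$.
So given $U \supseteq \{\ell < r\}$ and $\eps$, the neighborhood $V := \{\ell < \eps r\}$ works by Markov's inequality.
\end{proof}

For the rest of this section, fix a Polish full group $\G$ with the Fubini property.
The word \defn{neighborhood} will mean identity neighborhood in $\G$.

\begin{lemma}
\label{thm:solid}
For every neighborhood $U$, there is a neighborhood $V$ such that:
\begin{enumerate}[label=(\alph*)]
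\item \label{thm:solid:restr}
if $I \in V$ is an involution and $A$ is $I$-invariant, then $I_A \in U$;
\item \label{thm:solid:down}
if $(I_1,I_2,I_3)$ is a swap decomposition of $T \in V$, then $I_1,I_2,I_3 \in U$;
\item \label{thm:solid:up}
if $(I_1,I_2,I_3) \in V^3$ is a swap decomposition of $T \in \G$, then $T \in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a symmetric $V$ as in Definition~\ref{def:fubini} for $\eps = 1/4$.
Then for $k \le 3$, every rearrangement of a tuple in $V^k$ lies in $U^k$.
Apply this to $(I_A, I_{X \setminus A})$ and $(I,1)$, and in both directions to $(I_1,I_2,I_3)$ and $(T,T^{-1},1)$.
\end{proof}

For ergodic full groups, the next lemma is contained in \cite[Theorem~4.7]{CLM16}.

\begin{lemma}
\label{thm:uniform}
For every neighborhood $U$, there is $\delta > 0$ such that every $T \in \G$ with $\mu(\supp T) \le \delta$ lies in $U$.
Thus uniform convergence implies convergence in $\G$.
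\end{lemma}
\begin{proof}
Suppose not.
By Lemmas~\ref{thm:three} and~\ref{thm:solid}\ref{thm:solid:up}, there are a closed neighborhood $V$ and involutions $I_n \in \G \setminus V$ with $\mu(\supp I_n) \to 0$.
For each $n$, the map $A \mapsto (I_n)_A$ is a weakly continuous homomorphism from the Polish group of $I_n$-invariant sets into $\G$, hence continuous by \ref{it:pettis}.
So there is $\delta_n > 0$ such that $(I_n)_A \notin V$ whenever $\mu(X \setminus A) < \delta_n$.
Passing to a subsequence, we may assume that $2\sum_{m > n} \mu(\supp I_m) < \delta_n$ for all $n$.

Let $A_n$ be the complement of the $I_n$-saturation of $\bigcup_{m > n} \supp I_m$, and put $J_n := (I_n)_{A_n}$.
These are disjointly supported involutions outside $V$.
But $\omega \mapsto \prod_n J_n^{\omega(n)}$ is a weakly continuous homomorphism $(\Z/2\Z)^\N \to \G$, hence continuous by \ref{it:pettis}; so $J_n \to 1$, a contradiction.
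\end{proof}

\subsection{Entourages}
\label{sec:entourages}

Fix also a countable subgroup of $\G$, with orbit equivalence relation $R$.
Then $[R] \subseteq \G$, and we always give $[R]$ the topology induced from $\G$.

\begin{definition}
\label{def:entourage}
A \defn{graph} will mean a symmetric Borel set $W \subseteq R$ containing the diagonal $\Delta$.
The \defn{defect} of $T \in [R]$ with respect to $W$ is
\[
\dfc_W(T) := \mu\{x \mid (x,Tx) \notin W\} = \dfc_W(T^{-1}).
\]
A graph $W$ is an \defn{entourage} if $\dfc_W(T) \to 0$ as $T \to 1$ in $[R]$.
It \defn{controls} a neighborhood $U$ if there is $\delta > 0$ such that every $T \in [R]$ with $\dfc_W(T) < \delta$ lies in $U$.
\end{definition}

The following is the key use of the Fubini property, and the only one where $k$ is unbounded.

\begin{lemma}
\label{thm:separation}
For every neighborhood $U$ and $\theta > 0$, there are a graph $W$ and a neighborhood $V$ such that for every involution $I \in [R]$,
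\[
\dfc_W(I) = 0 \implies I \in U,
\qquad\qquad
I \in V \implies \dfc_W(I) \le \theta.
\]
\end{lemma}
\begin{proof}
If $U$ contains every involution in $[R]$, take $W := R$.
So assume it does not.
Choose, in order,
\begin{itemize}
\item a neighborhood $U_1$ with $U_1U_1 \subseteq U$;
\item $\eta > 0$ such that $\mu(\supp T) \le 2\eta$ implies $T \in U_1$ for $T \in \G$, by Lemma~\ref{thm:uniform};
\item an integer $m \ge 1/(\eta\theta)$;
\item a neighborhood $V_1$ witnessing the Fubini property for $U_1$ and $\eps = 1/(4m)$;
\item a neighborhood $V$ such that $S_A \in V_1$ for every involution $S \in V$ and $S$-invariant $A$, by Lemma~\ref{thm:solid}\ref{thm:solid:restr}.
\end{itemize}
For an involution $I \in [R]$, let $e_I \in L^1(R,M)$ be the indicator function of $\{(x,Ix) \mid x \in \supp I\}$.
It is symmetric, of norm at most $1$.
Let $\mathcal K$ and $\mathcal L$ be the convex hulls of the $e_I$ with $I \notin U$ and with $I \in V$, respectively.
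We claim that
\begin{equation}
\label{eq:far}
\norm{(f - mg)^+}_1 \ge \eta \quad \text{for all } f \in \mathcal K,\ g \in \mathcal L.
\end{equation}

Suppose otherwise.
Perturbing the coefficients of $f,g$ to be rational, we find involutions $I_1,\dotsc,I_k \in [R] \setminus U$ and $S_1,\dotsc,S_{mk} \in [R] \cap V$, possibly with repetitions, such that
\[
\int (a-b)^+ \,dM < \eta k, \quad \text{where } a := \sum_i e_{I_i},\ b := \sum_j e_{S_j}.
\]
A pair of distinct points $x,y$ is exchanged by $a(x,y)$ of the $I_i$.
Keep this exchange in the first $\min(a,b)(x,y)$ of them, and let the others fix $x$ and $y$ instead.
Since $a,b$ are symmetric, this defines involutions $I'_i$, each of the form $(I_i)_A$.
Define $S'_j$ from the $S_j$ in the same way; then $S'_j \in V_1$.

For a.e.\ $x$, each $y \ne x$ occurs exactly $\min(a,b)(x,y)$ times among the $I'_ix$, as well as among the $S'_jx$.
So the $mk$-tuple $(I'_1,\dotsc,I'_k,1,\dotsc,1)$ is a rearrangement of $(S'_1,\dotsc,S'_{mk})$, whence at most $\eps mk = k/4$ of the $I'_i$ lie outside $U_1$.
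On the other hand,
\[
\sum_i d_u(I_i,I'_i) = \int (a-b)^+ \,dM < \eta k,
\]
so more than $k/2$ of the indices $i$ have $d_u(I_i,I'_i) \le 2\eta$, hence $I'_iI_i \in U_1$.
For these $i$ we have $I'_i \notin U_1$, since $I_i = I'_i(I'_iI_i) \notin U$.
This contradiction proves \eqref{eq:far}.

By \eqref{eq:far}, the convex set $\{f - mg + p \mid f \in \mathcal K,\, g \in \mathcal L,\, 0 \le p \in L^1(R,M)\}$ misses the open ball of radius $\eta$.
By the Hahn--Banach theorem, there is $c \in L^\infty(R,M)$ with $\norm{c}_\infty \le 1$ whose integral against every element of this set is at least $\eta$.
Since $p \ge 0$ is arbitrary, $c \ge 0$.
Thus
\[
\int c\, e_I \,dM \ge \eta + m \int c\, e_S \,dM
\]
for all involutions $I \in [R] \setminus U$ and $S \in [R] \cap V$; and this persists if we average $c$ with its flip, so we may assume that $c$ is symmetric.
In particular, $\int c\,e_I \,dM \ge \eta$ and $\int c\,e_S \,dM \le 1/m$ for all such $I,S$.

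Put $W := \Delta \cup \{c < \eta\}$.
An involution $I$ with $\dfc_W(I) = 0$ has $\int c\,e_I \,dM < \eta$, so lies in $U$.
An involution $S \in V$ has $\dfc_W(S) \le \eta^{-1} \int c\,e_S \,dM \le 1/(\eta m) \le \theta$.
\end{proof}

\begin{proposition}
\label{thm:control}
Every neighborhood is controlled by an entourage.
\end{proposition}
\begin{proof}
Given $U$, let $V$ be as in Lemma~\ref{thm:solid}.
Choose a closed neighborhood $U_0$ with $U_0U_0 \subseteq V$, and neighborhoods $U_n$ with $U_{n+1}U_{n+1} \subseteq U_n$; thus $U_1U_2\dotsm U_n \subseteq U_0$ for all $n \ge 1$.
For $n \ge 1$, let $W_n, V_n$ be given by Lemma~\ref{thm:separation} for $U_n$ and $\theta = 1/n$.
Put $W := \bigcup_{n \ge 1} W_n$.

If $T \in [R]$ is close enough to $1$, then by Lemma~\ref{thm:solid}\ref{thm:solid:down}, a swap decomposition $(I_1,I_2,I_3)$ of $T$ lies in $V_n^3$, whence $\dfc_W(T) \le \sum_j \dfc_W(I_j) \le 3/n$.
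So $W$ is an entourage.

Next, let $I \in [R]$ be an involution with $\dfc_W(I) = 0$, and let $A_n$ be the $I$-invariant set of $x$ for which $n$ is least with $(x,Ix) \in W_n$.
Then $I_{A_n} \in U_n$, so the products $I_{A_1} \dotsm I_{A_n}$ lie in $U_0$.
They converge uniformly to $I$; so $I \in U_0$ by Lemma~\ref{thm:uniform}.

Finally, by Lemma~\ref{thm:uniform}, choose $\delta > 0$ such that $U_0$ contains all elements of $\G$ whose support has measure at most $2\delta$.
Let $T \in [R]$ have $\dfc_W(T) < \delta$, and let $(I_1,I_2,I_3)$ be a swap decomposition of $T$.
Then $\dfc_W(I_j) \le \dfc_W(T) + \dfc_W(T^{-1}) < 2\delta$.
So $I_j$ is the product of an involution of defect $0$ and an involution with support of measure less than $2\delta$, whence $I_j \in U_0U_0 \subseteq V$.
By Lemma~\ref{thm:solid}\ref{thm:solid:up}, $T \in U$.
\end{proof}

\subsection{Halving entourages}

\begin{lemma}
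\label{thm:ent-ops}
The following are entourages:
\begin{enumerate}[label=(\alph*)]
\item $E_A := \{(x,y) \in R \mid x \in A \iff y \in A\}$, for any $A \subseteq X$;
\item finite intersections of entourages;
\item $\gamma W := \{(\gamma x, \gamma y) \mid (x,y) \in W\}$, for an entourage $W$ and $\gamma \in [R]$;
\item \label{thm:ent-ops:glue}
$\Delta \cup \bigcup_j (W_j \cap X_j^2)$, for entourages $W_j$ and a countable partition $(X_j)_j$ of a conull set.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) holds because the topology of $\G$ refines the weak topology, and (b) is clear.
For (c), $\dfc_{\gamma W}(T) = \dfc_W(\gamma^{-1}T\gamma)$.
For (d), the defect of $T$ is, for every $n$, at most
\[
\sum_{j \le n} \bigl(\dfc_{W_j}(T) + \mu(X_j \setminus T^{-1}X_j)\bigr) + \sum_{j > n} \mu(X_j).
\qedhere
\]
\end{proof}

\begin{proposition}
\label{thm:halving}
For every entourage $W$, there is an entourage $W'$ with $W' \circ W' \subseteq W$.
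\end{proposition}
\begin{proof}
We first show that for every $\theta > 0$, there are an entourage $W_\theta$ and a set $Z_\theta$ with $\mu(Z_\theta) \le 3\theta$ such that
\begin{equation}
\label{eq:halving}
x,y,z \notin Z_\theta \text{ and } (x,z),(z,y) \in W_\theta \implies (x,y) \in W.
\end{equation}
Choose a neighborhood $U$ such that $\dfc_W(T) \le \theta$ for all $T \in UU \cap [R]$.
By Proposition~\ref{thm:control}, there is an entourage $W_\theta$ controlling $U$; intersecting it with $W$, we may assume that $W_\theta \subseteq W$.

Call $(x,z,y)$ \emph{bad} if $(x,z),(z,y) \in W_\theta$ but $(x,y) \notin W$.
The three points of a bad triple are distinct.
Take a maximal Borel family of pairwise disjoint bad triples \cite[Lemma~7.3]{KM04}; let $Z_\theta$ be their union, and $A$ the set of their first entries.
Let $I$ exchange $x$ with $z$, and $J$ exchange $z$ with $y$, in each of these triples.
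Both have defect $0$ with respect to $W_\theta$, so lie in $U$.
Since $JI$ maps $x$ to $y$ in each triple, $\mu(A) \le \dfc_W(JI) \le \theta$.
Thus $\mu(Z_\theta) = 3\mu(A) \le 3\theta$, and \eqref{eq:halving} holds by maximality.

The sets $X \setminus Z_{1/j}$, for $j \ge 1$, cover a conull set; so there is a partition of a conull set into $X_j \subseteq X \setminus Z_{1/j}$.
Then $W' := \Delta \cup \bigcup_j (W_{1/j} \cap X_j^2)$ is an entourage by Lemma~\ref{thm:ent-ops}\ref{thm:ent-ops:glue}.
A path in $W'$ cannot leave the piece $X_j$ in which it starts, so $W' \circ W' \subseteq W$ by \eqref{eq:halving}.
\end{proof}

\section{Point realization}
\label{sec:realization}

In this section we construct the action.
Until Theorem~\ref{thm:main}, we keep fixed a Polish full group $\G$ with the Fubini property, a countable \emph{dense} subgroup $\Gamma_0 \le \G$, and its orbit equivalence relation $R$, to which we apply the results of Section~\ref{sec:fubini}.

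\subsection{The Cantor model}

\begin{notation}
For a graph $W$ and $\gamma \in [R]$, put
\begin{align*}
D(\gamma,W) &:= \{x \mid (x,\gamma x) \in W\} \in \MAlg(X,\mu), \\
\cZ(W) &:= \{(A,B) \in \MAlg(X,\mu)^2 \mid M(W \cap (A \times B)) = 0\}.
\end{align*}
\end{notation}

\begin{lemma}
\label{thm:closing}
There are a countable group $\Gamma_0 \le \Gamma \le [R]$, a countable dense subalgebra $\cA \subseteq \MAlg(X,\mu)$, and a countable family $\cW$ of entourages, such that:
\begin{enumerate}[label=(\roman*)]
\item \label{it:control}
every neighborhood is controlled by a member of $\cW$;
\item \label{it:filter}
$\cW$ is closed under finite intersections and translation by $\Gamma$, contains $E_A$ for all $A \in \cA$, and contains for each $W \in \cW$ some $W'$ with $W' \circ W' \subseteq W$;
\item \label{it:clopen}
$\cA$ is $\Gamma$-invariant, and contains $D(\gamma,W)$ for all $\gamma \in \Gamma$ and $W \in \cW$;
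\item \label{it:swaps}
$\Gamma$ contains $I_{\gamma,A}$ whenever $\gamma \in \Gamma$, $A \in \cA$, and $A \cap \gamma A = \emptyset$;
\item \label{it:rectangles}
$\cZ(W) \cap \cA^2$ is dense in $\cZ(W)$ for all $W \in \cW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\Gamma_0$, any countable dense subalgebra, and entourages controlling the members of a countable neighborhood basis (Proposition~\ref{thm:control}).
Given countably many group elements, sets, and entourages, each of \ref{it:filter}--\ref{it:rectangles} asks us to add only countably many more.
The required entourages exist by Lemma~\ref{thm:ent-ops} and Proposition~\ref{thm:halving}; for \ref{it:rectangles}, use that $\cZ(W)$ is separable.
Iterate $\omega$ times and take the union.
\end{proof}

Fix such $\Gamma, \cA, \cW$, and put
\[
N_W := \{\gamma \in \Gamma \mid \dfc_W(\gamma) = 0\} \quad \text{for } W \in \cW.
\]
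These sets are symmetric, and
\[
N_{W \cap W'} = N_W \cap N_{W'}, \qquad
\gamma N_W \gamma^{-1} = N_{\gamma W}, \qquad
W' \circ W' \subseteq W \implies N_{W'}N_{W'} \subseteq N_W.
\]
Moreover $N_{E_A}$ is the stabilizer of $A$, and $\cA$ is dense, so the $N_W$ have trivial intersection.
By \ref{it:filter}, they therefore form a basis at the identity for a metrizable group topology on $\Gamma$.
From now on, $\Gamma$ has this topology, rather than the one induced from $\G$.

\begin{definition}
\label{def:model}
Let $G$ be the completion of $\Gamma$.
It is a Polish group, in which the closures $\ol{N_W}$ form a basis of identity neighborhoods.

Let $K$ be the Stone space of $\cA$.
Since $\cA$ is countable and atomless, $K$ is a Cantor space.
It carries a Borel probability measure of full support extending $\mu|_\cA$, whose measure algebra is $\MAlg(X,\mu)$.
This identification of measure algebras is induced by a Borel isomorphism between conull subsets of $X$ and $K$, and we use it to replace $X$ with $K$.

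Each member of $\cA$ is now represented by a unique clopen set, and each $\gamma \in \Gamma$ by a unique homeomorphism.
Off a null set, $R$ is the orbit equivalence relation of these homeomorphisms.
The homomorphism $\Gamma \to \Homeo(K)$ is continuous, because the stabilizer $N_{E_A}$ of each clopen set is open; by \ref{it:complete}, it extends to a continuous action of $G$ on $K$.
For clopen $A$, the map $g \mapsto gA$ is locally constant.
Since $\Gamma$ is dense in $G$, it follows that $G$ preserves $\mu$.
\end{definition}

The next lemma says that $W$ describes the action of $\ol{N_W}$, in two complementary senses.

\begin{lemma}
\label{thm:local}
Let $W \in \cW$.
\begin{enumerate}[label=(\alph*)]
\item \label{thm:local:lift}
For $M$-a.e.\ $(x,y) \in W$, there is $s \in N_W$ with $sx = y$.
\item \label{thm:local:sep}
If $(A,B) \in \cZ(W)$, then there are conull subsets $A' \subseteq A$, $B' \subseteq B$ with $(\ol{N_W} \cdot A') \cap B' = \emptyset$.
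\end{enumerate}
\end{lemma}
\begin{proof}
\ref{thm:local:lift}
For a.e.\ $(x,y) \in W$, there is $\gamma \in \Gamma$ such that $y = \gamma x$ and $x$ lies in the clopen set representing $D(\gamma,W)$, which exists by \ref{it:clopen}.
If $y = x$, take $s := 1$.
Otherwise, choose a clopen $x \in A \subseteq D(\gamma,W)$ with $A \cap \gamma A = \emptyset$, and put $s := I_{\gamma,A}$.
This is in $\Gamma$ by \ref{it:swaps}, and has defect $0$ since $W$ is symmetric.
The homeomorphism representing $s$ agrees with $\gamma$ everywhere on $A$, so $sx = y$.

\ref{thm:local:sep}
By \ref{it:rectangles}, there are pairs of clopen sets $(A_n,B_n) \in \cZ(W)$ with $\sum_n (\mu(A \mathbin\triangle A_n) + \mu(B \mathbin\triangle B_n)) < \infty$.
For $s \in N_W$, the clopen set $sA_n \cap B_n$ is null, hence empty.
Since $g \mapsto gA_n$ is locally constant, $gA_n \cap B_n = \emptyset$ for all $g \in \ol{N_W}$ and all $n$.
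So $A' := A \cap \liminf_n A_n$ and $B' := B \cap \liminf_n B_n$ work, by the Borel--Cantelli lemma.
\end{proof}

\begin{corollary}
\label{thm:suitable}
The action of $G$ on $K$ is suitable.
\end{corollary}
\begin{proof}
Suppose that $\mu(A \cap gB) = 0$ for all $g$ in some identity neighborhood of $G$, hence for all $g$ in some $N_W$.
Since $N_W$ is countable and $W$ is symmetric, Lemma~\ref{thm:local}\ref{thm:local:lift} gives $(A,B) \in \cZ(W)$.
Now apply Lemma~\ref{thm:local}\ref{thm:local:sep}.
\end{proof}

\subsection{Identifying the orbit full group}

\begin{lemma}
\label{thm:incl1}
$\G \subseteq [R_G]$.
\end{lemma}
\begin{proof}
Clearly $[R] \subseteq [R_G]$.
With notation as in Remark~\ref{rmk:length}, and $d_G \le 1$, Lemma~\ref{thm:local}\ref{thm:local:lift} gives
\[
\ell(T) \le \sup_{s \in N_W} d_G(s,1) + \dfc_W(T) \quad \text{for } T \in [R],\ W \in \cW.
\]
The first term may be made arbitrarily small by the choice of $W$, and the second tends to $0$ as $T \to 1$ in $\G$, since $W$ is an entourage.
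So the inclusion $[R] \to [R_G]$ is continuous for the topology induced from $\G$.
Since $[R]$ is dense in $\G$, it extends by \ref{it:complete} to a continuous homomorphism $\G \to [R_G]$.
As a map into $\Aut(K,\mu)$, the extension is continuous and agrees with the inclusion on a dense set; so it is the inclusion.
\end{proof}

For the other containment, let $L_\Gamma \le L_G$ be the subgroup of $\Gamma$-valued functions, with $L_G$ as in Theorem~\ref{thm:clm}.
The following is a version, at the level of $L_G$, of the density theorem for suitable actions from \cite[\S2]{CLM18}.

\begin{lemma}
\label{thm:dense}
$L_\Gamma$ is dense in $L_G$.
\end{lemma}
\begin{proof}
Let $f \in L_G$, $S := \Phi(f)$, $W \in \cW$, and $\eps > 0$.
Since $\Gamma$ is dense in $G$, we may partition $K$ into sets $P_\gamma$, $\gamma \in \Gamma$, such that $f(x) \in \ol{N_W}\gamma$ for $x \in P_\gamma$.
Thus $S\gamma^{-1}z \in \ol{N_W} \cdot z$ for $z \in \gamma P_\gamma$.

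Let $A \subseteq \gamma P_\gamma$, and put $B := K \setminus W[A]$, so that $(A,B) \in \cZ(W)$.
For $A',B'$ as in Lemma~\ref{thm:local}\ref{thm:local:sep}, the set $S\gamma^{-1}A'$ misses $B'$.
Since $S\gamma^{-1}$ preserves $\mu$, this means that $S\gamma^{-1}A \subseteq W[A]$ modulo null sets.
In particular,
\[
\mu(W[A] \cap SP_\gamma) \ge \mu(S\gamma^{-1}A) = \mu(A).
\]
By Lemma~\ref{thm:hall}, there are partial injections $\phi_\gamma \subseteq W \cap (\gamma P_\gamma \times SP_\gamma)$ with $\sum_\gamma \mu(\gamma P_\gamma \setminus \dom\phi_\gamma) < \eps$.
The maps $\phi_\gamma \circ \gamma$ have disjoint domains and disjoint ranges, so have a common extension $T \in [R]$.

By Lemma~\ref{thm:local}\ref{thm:local:lift}, we have $T = \Phi(f')$ for some $f' \in L_\Gamma$ with $f'(x) \in N_W\gamma$ for a.e.\ $x \in \gamma^{-1}(\dom\phi_\gamma)$; to make $f'$ measurable, take the first admissible value in an enumeration of $\Gamma$.
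Then $f'(x)f(x)^{-1} \in \ol{N_W} \cdot \ol{N_W}$ outside a set of measure less than $\eps$.
Since $W, \eps$ were arbitrary, and convergence in measure may be tested with a right-invariant metric on $G$, this proves the lemma.
\end{proof}

\begin{lemma}
\label{thm:incl2}
$[R_G] \subseteq \G$.
\end{lemma}
\begin{proof}
For $f \in L_\Gamma$, we have $\Phi(f) \in [R]$ and
\[
\dfc_W(\Phi(f)) \le \mu\{x \mid f(x) \notin N_W\} \quad \text{for } W \in \cW.
\]
The right-hand side tends to $0$ as $f \to 1$ in $L_\Gamma$.
By Lemma~\ref{thm:closing}\ref{it:control}, the homomorphism $\Phi : L_\Gamma \to \G$ is therefore continuous.
By Lemma~\ref{thm:dense} and \ref{it:complete}, it extends to a continuous homomorphism $L_G \to \G$.
The extension agrees with $\Phi$, since both are continuous into $\Aut(K,\mu)$.
Thus $[R_G] = \Phi(L_G) \subseteq \G$.
\end{proof}

\subsection{The realization theorem}

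\begin{theorem}
\label{thm:main}
For a Polish full group $\G \le \Aut(X,\mu)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\G$ is the orbit full group of a Borel action of a Polish group on $X$.
\item $\G$ has the Fubini property.
\item There is an isomorphism modulo null sets from $(X,\mu)$ to the Cantor space with a measure of full support, which takes $\G$ to the orbit full group of a continuous, measure-preserving, suitable action of a Polish group.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\implies$(ii) is Proposition~\ref{thm:orbit-fubini}, together with the uniqueness of the topology, which follows from \ref{it:pettis}.

(ii)$\implies$(iii) by Definition~\ref{def:model}, Corollary~\ref{thm:suitable}, and Lemmas~\ref{thm:incl1} and~\ref{thm:incl2}.

(iii)$\implies$(i): an isomorphism modulo null sets between standard atomless probability spaces may be corrected on an uncountable null set to a Borel bijection, along which we transport the action.
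\end{proof}

\begin{corollary}
\label{thm:closure}
A closed full subgroup of an orbit full group is an orbit full group.
The intersection of countably many orbit full groups on $(X,\mu)$ is an orbit full group.
\end{corollary}
\begin{proof}
The Fubini property clearly passes to closed full subgroups.
If $\G_1,\G_2,\dotsc$ are orbit full groups, then $\G := \bigcap_n \G_n$ is a full group which embeds diagonally as a closed subgroup of $\prod_n \G_n$, hence is a Polish full group.
Given $\eps > 0$ and a basic neighborhood $\G \cap U_1 \cap \dotsb \cap U_n$, with $U_i$ a neighborhood in $\G_i$, let $V_i$ witness the Fubini property of $\G_i$ for $U_i$ and $\eps/n$.
Then $\G \cap V_1 \cap \dotsb \cap V_n$ witnesses that of $\G$.
\end{proof}

\section{Full groups without the Fubini property}
\label{sec:examples}

\subsection{Homoclinic groups}

Fix a measure-preserving action of a countably infinite group $\Lambda$ on $(X,\mu)$, and a metric $d \le 1$ inducing a Polish topology on $X$ with the given Borel sets.
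Then $\norm{S}_w := \int d(x,Sx) \,d\mu$ is a norm on $\Aut(X,\mu)$, i.e., it is symmetric and subadditive; and it induces the weak topology \cite[\S2.4]{CLM16}.
Put
\[
\norm{S}_\lambda := \norm{\lambda S \lambda^{-1}}_w = \int d(\lambda x, \lambda Sx) \,d\mu(x), \qquad
\norm{S} := \sup_{\lambda \in \Lambda} \norm{S}_\lambda \le \mu(\supp S).
\]
Thus $\HH_\Lambda$ is the group of those $S$ with $\norm{S}_\lambda \to 0$ as $\lambda \to \infty$.
For the fullness of groups of this kind, compare \cite{Ryz19}.

\begin{proposition}
\label{thm:homoclinic-polish}
The norm $\norm{\cdot}$ makes $\HH_\Lambda$ a Polish full group.
\end{proposition}
\begin{proof}
If $S$ agrees with $S_i \in \HH_\Lambda$ on the $i$th piece $A_i$ of a partition, then $\norm{S}_\lambda \le \sum_{i \le n} \norm{S_i}_\lambda + \sum_{i > n} \mu(A_i)$ for all $n$, so $S \in \HH_\Lambda$.
Thus $\HH_\Lambda$ is full.

To see that the norm defines a group topology, we must check that $\norm{STS^{-1}} \to 0$ as $\norm{T} \to 0$, for fixed $S \in \HH_\Lambda$.
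Given $\eps > 0$, for all but finitely many $\lambda$ we have $\norm{STS^{-1}}_\lambda \le 2\norm{S}_\lambda + \norm{T} \le \eps + \norm{T}$.
For each of the remaining $\lambda$, $\norm{STS^{-1}}_\lambda \to 0$, since $T \to 1$ weakly.

For separability, let $\HH_{F,\eps}$ consist of the $S \in \HH_\Lambda$ with $\norm{S}_\lambda < \eps$ for all $\lambda$ outside the finite set $F$.
A countable weakly dense subset of $\HH_{F,\eps}$ is $2\eps$-dense in it for the metric $\norm{S^{-1}T}$; and $\HH_\Lambda = \bigcup_F \HH_{F,\eps}$ for each $\eps$.

Finally, let $(S_n)$ be Cauchy for the compatible metric $D(S,T) := \norm{S^{-1}T} + \norm{ST^{-1}}$.
By \ref{it:complete}, it has a weak limit $S \in \Aut(X,\mu)$.
Since each $\norm{\cdot}_\lambda$ is weakly continuous, $D(S_n,S) \le \liminf_m D(S_n,S_m) \to 0$.
And $\norm{S}_\lambda \le \norm{S_n}_\lambda + D(S_n,S)$ for all $n$, so $S \in \HH_\Lambda$.
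\end{proof}

\begin{theorem}
\label{thm:homoclinic}
If $\HH_\Lambda$ is nontrivial, then it does not have the Fubini property, and hence is not an orbit full group.
\end{theorem}
\begin{proof}
Being full and nontrivial, $\HH_\Lambda$ contains an involution $I$ with $a := \norm{I} > 0$.
The conjugates $I^\lambda := \lambda^{-1}I\lambda$ satisfy $\norm{I^\lambda}_\kappa = \norm{I}_{\kappa\lambda^{-1}}$.
So they lie in $\HH_\Lambda$, have norm $a$, and tend weakly to $1$ as $\lambda \to \infty$.

Fix $k$, a partition of $X$ into sets $B_m$ of measure $1/k$ indexed by $m \in \Z/k\Z$, and a finite $F \subseteq \Lambda$ such that $\norm{I}_\lambda < 1/k^2$ for $\lambda \notin F$.
Let $C_\lambda$ be the $I^\lambda$-invariant set of $x$ such that $x$ and $I^\lambda x$ lie in the same piece $B_m$; then $\mu(C_\lambda) \to 1$ as $\lambda \to \infty$.
So we may choose $\lambda_i \in \Lambda$, for $i \in \Z/k\Z$, such that the sets $F\lambda_i$ are pairwise disjoint and $\mu(X \setminus C_{\lambda_i}) \le a/2$.
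The involutions $T_i := (I^{\lambda_i})_{C_{\lambda_i}} \in \HH_\Lambda$ preserve each $B_m$, and satisfy
\[
\norm{T_i} \ge a/2, \qquad \norm{T_i}_\kappa \le \norm{I}_{\kappa\lambda_i^{-1}} \quad \text{for all } \kappa \in \Lambda.
\]

Let $S_j \in \HH_\Lambda$ act as $T_{j+m}$ on $B_m$.
Then $(T_i)_i$ is a rearrangement of $(S_j)_j$.
Each $\kappa \in \Lambda$ lies in at most one $F\lambda_i$, so
\[
\norm{S_j}_\kappa
= \sum_m \int_{B_m} d(\kappa x, \kappa T_{j+m}x) \,d\mu(x)
\le \sum_i \min\Bigl(\frac1k, \norm{T_i}_\kappa\Bigr)
\le \frac1k + \frac{k-1}{k^2}.
\]
Thus all of the $S_j$ have norm less than $2/k$, while all of the $T_i$ have norm at least $a/2$.
Since $k$ was arbitrary, the Fubini property fails; now apply Proposition~\ref{thm:orbit-fubini}.
\end{proof}

\begin{remark}
\label{rmk:fixed-k}
If $(T_i)_{i \le k}$ is a rearrangement of $(S_j)_{j \le k}$ in $\HH_\Lambda$, then $\norm{T_i}_\lambda \le \sum_j \norm{S_j}_\lambda$ for all $\lambda$, so $\norm{T_i} \le \sum_j \norm{S_j}$.
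Hence Theorem~\ref{thm:main} would be false if $V$ were allowed to depend on $k$ in Definition~\ref{def:fubini}.
\end{remark}

\subsection{The Bernoulli shift}

Let $\Z$ act on $2^\Z$ by the shift $\sigma$, preserving the Haar measure $\mu$.
A sequence of transformations tends weakly to $1$ if and only if for each coordinate, the probability that it is changed tends to $0$.
The probability that $\sigma^nT\sigma^{-n}$ changes coordinate $j$ is the probability that $T$ changes coordinate $j+n$.
So after enumerating $\Z$ by $\N$, the homoclinic group of the shift is the group $\B$ from Section~\ref{sec:intro-homoclinic}.

Regard $2^\N$ as a compact abelian group.
The translation $x \mapsto x + t$ lies in $\B$ if and only if $t$ has finite support.
In particular, $\B$ is ergodic.

\begin{theorem}
\label{thm:bernoulli}
Let $E$ be an equivalence relation on $2^\N$ with $\B \subseteq [E]$.
\begin{enumerate}[label=(\alph*)]
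\item \label{thm:bernoulli:um}
If $E$ is universally measurable, then $[E] \ne \B$.
\item \label{thm:bernoulli:analytic}
If $E$ is analytic, then it has a conull class, so that $[E] = \Aut(2^\N,\mu)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E$ be universally measurable, and consider the subgroup
\[
N := \{t \in 2^\N \mid (x,x+t) \in E \text{ for a.e.\ } x\}.
\]
We claim that for every $u \in 2^\N$ and every partition of $\N$ into consecutive nonempty finite intervals $J_1, J_2, \dotsc$, some $t \in N$ agrees with $u$ on infinitely many $J_k$.

Put $m_k := \lfloor \log_2 k \rfloor \le \min J_k$, and let $\Omega := \prod_k \{0,1\}^{m_k}$, with the product $\mathbb P$ of the uniform measures.
For $x \in 2^\N$ and $\omega \in \Omega$, let $t(x,\omega)$ agree with $u$ on $J_k$ if the first $m_k$ digits of $x$ form the word $\omega_k$, and vanish on $J_k$ otherwise.
Each digit of $t(x,\omega)$ depends only on earlier digits of $x$.
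So $T_\omega x := x + t(x,\omega)$ permutes the cylinders of each length, hence is a measure-preserving homeomorphism.
It changes each digit in $J_k$ with probability at most $2^{-m_k} \to 0$; thus $T_\omega \in \B \subseteq [E]$ for every $\omega$.

For fixed $x$, the events ``$x$ begins with $\omega_k$'' are independent under $\mathbb P$, with probabilities $2^{-m_k} \ge 1/k$.
So the law $\nu$ of $t(x,\cdot)$ does not depend on $x$; and by the second Borel--Cantelli lemma, $\nu$-a.e.\ $t$ agrees with $u$ on infinitely many $J_k$.
The map $(x,\omega) \mapsto (x,t(x,\omega))$ takes $\mu \times \mathbb P$ to $\mu \times \nu$.
By Fubini's theorem, the universally measurable set $\{(x,t) \mid (x,x+t) \in E\}$ is therefore $(\mu \times \nu)$-conull; and by Fubini's theorem again, $\nu$-a.e.\ $t$ lies in $N$.
This proves the claim.

\ref{thm:bernoulli:um}
Taking $u = (1,1,\dotsc)$, we get $t \in N$ of infinite support.
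Translation by $t$ lies in $[E] \setminus \B$.

\ref{thm:bernoulli:analytic}
Every comeager subset of $2^\N$ contains, for some $u$ and $(J_k)_k$, all $t$ agreeing with $u$ on infinitely many $J_k$ \cite[Theorem~2.2.4]{BJ95}.
So by the claim, $N$ is nonmeager.
It is also analytic \cite[29.26]{Kec95}, hence open by Pettis's theorem \cite[9.9]{Kec95}.
Since it contains the dense set of finitely supported sequences, $N = 2^\N$.
By Fubini's theorem, $E$ is $(\mu \times \mu)$-conull, so has a conull class.
\end{proof}

\begin{corollary}
\label{thm:bernoulli-iso}
The only orbit full group containing $\B$ is $\Aut(2^\N,\mu)$.
Moreover, $\B$ is not isomorphic as an abstract group to any ergodic orbit full group.
\end{corollary}
\begin{proof}
Orbit equivalence relations are analytic, so the first statement follows from Theorem~\ref{thm:bernoulli}\ref{thm:bernoulli:analytic}.
By Dye's reconstruction theorem \cite[Theorem~2]{Dye63}, every isomorphism between ergodic full groups is induced by an isomorphism of the underlying measure spaces.
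So if $\B$ were isomorphic to an ergodic orbit full group, it would itself be one, contrary to Theorem~\ref{thm:homoclinic}.
\end{proof}

\end{document}
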